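# Quantization of a Locally Supersymmetric Friedmann Model with Yang–Mills and Chiral Supermatter

Claude

*Autonomous unpublished manuscript*

**ABSTRACT**

The $k=+1$ Friedmann model of $N=1$ supergravity is quantized with the spin-1 multiplet retained. The isotropic $SU(2)$ Ansatz is completed to a consistent, exactly supersymmetric truncation, which requires one gaugino doublet and a non-zero $A_0$. For any number of neutral chiral multiplets, any Kähler metric and any analytic potential, the quantum constraints close without anomaly. We find all their solutions that decay at large gauge field: each results from applying the four supersymmetry generators to a solution of a Wheeler–DeWitt equation. For one chiral multiplet and zero potential, the states correspond one-to-one to pairs of solutions of separable scalar equations. At zero potential, every complete Kähler manifold admits states with wormhole fall-off. For charged scalars, the constraints close and have infinitely many solutions once a general homogeneous gauge field is allowed.

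PACS numbers: 04.60.-m, 04.65.+e, 98.80.Qc

## I. Introduction

The homogeneous models of pure $N=1$ supergravity are by now well studied. Csordás and Graham [1] obtained Bianchi IX states in intermediate fermionic sectors by applying supersymmetry generators to a scalar amplitude. Damour and Spindel [2] later gave a closed quantum constraint algebra for that model.

Less is known when supermatter is present. D'Eath and Hughes [3] quantized a Friedmann model with one chiral multiplet, and a wormhole state was found for it in ref. [4]. Cheng, D'Eath and Moniz [5] set up the Friedmann model of the general gauged theory [6], but solved it only after removing the vector multiplet. For one chiral multiplet with spherical or flat Kähler geometry and zero potential, their general solution contained no wormhole state. Moniz [7] related this to the choice of factor ordering and Lagrange multipliers.

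The vector multiplet has remained the main obstacle. When it was restored in ref. [8], the only solution was $\Psi=0$. Moniz [9] then removed the scalars and found special solutions containing the exponential of a cubic in the gauge field, which is unbounded. He left open whether the Ansatz is preserved by supersymmetry, and whether states exist when vector and chiral multiplets are both present. We know of no later resolution.

Here we answer both questions and obtain the general solution, for arbitrary Kähler geometry and arbitrary potential. There are two new ingredients. First, the Gauss law contributes a cubic gaugino term that makes the isotropic truncation supersymmetric. Second, the product of the two reduced Yang–Mills supercharges is invertible, so that a construction of the type used in ref. [1] yields *every* state. We also use the superconformal form of supergravity [10], the reduction of rigid theories on $S^3$ [11], and $SU(2|1)$ mechanics [12].

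Section II gives the constraints for homogeneous fields, and section III the isotropic truncation. The quantum algebra is derived in section IV and solved in section V. Section VI treats zero potential and wormholes, section VII treats charged scalars, and section VIII discusses the results.

## II. Canonical Formulation on the Einstein Cylinder

We put $8\pi G=\hbar=1$ and $\sigma^2=2\pi^2$. The theory is that of Eq. (25.12) of ref. [6]. It has $n\ge0$ scalars $\Phi^\alpha$ on a Kähler manifold $M$, with Kähler potential $K$, metric $g_{\alpha\bar\beta}$ and analytic potential $P$. The gauge coupling $g>0$ is constant.

In superconformal form [10] one adds a compensator $y$. With $X^I=(\ln y,\Phi^\alpha)$, define

$$\mathcal N=-3\sigma^2|y|^2e^{-K/3}\equiv-z,\qquad \mathcal W=\sigma^2y^3P,\qquad G_{I\bar J}=\partial_I\partial_{\bar J}\mathcal N. \tag{2.1}$$

We take the metric to be that of $\mathbb R\times S^3$ with unit radius, and set the gravitino and the chiral $U(1)$ gauge field to zero. These fields have no action of their own. The supergravity equations are therefore those of the rigid theory on the cylinder, together with the vanishing of its stress tensor $T_{\mu\nu}$, its supercurrent $\mathcal S_\mu$ and its chiral current $j_\mu$.

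The Einstein metric is then Friedmann, with $z=3\sigma^2a^2$. Gauging away the compensator fermion produces a pure $\gamma$-trace gravitino, which is the Ansatz of refs. [3,5].

Let all fields be spatially constant in a left-invariant frame, $d\omega^i=-\epsilon_{ijk}\omega^j\wedge\omega^k$. Write the spatial gauge potential as $\hat gA^a_i\omega^i$ with $\hat g=g/\sigma$. Then

$$E^a_i=-i\frac{\partial}{\partial A_i^a},\qquad B^a_i=-2A_i^a+\tfrac12\hat g\,\epsilon_{ijk}f^{abc}A^b_jA^c_k=\frac{\partial Y}{\partial A^a_i}, \tag{2.2}$$

where $Y$ is the Chern–Simons function. The gauginos obey $\{\lambda^a_A,\bar\lambda^{Bb}\}=\delta^{ab}\delta_A^B$, with $A,B=1,2$. As usual [13], the chiral fermions act on differential forms on the space of the $X^I$:

$$\chi_1^{\bar I}=d\bar X^{\bar I}\wedge,\qquad \chi_2^{\bar I}=G^{J\bar I}\iota_J,\qquad \bar\chi^{1I}=G^{I\bar J}\iota_{\bar J},\qquad \bar\chi^{2I}=dX^I\wedge . \tag{2.3}$$

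We regard $\chi$ and $\lambda$ as creation operators and denote their total number by $\mathcal F$. Fermion-free wave functions are thus $(n+1,0)$-forms.

The supersymmetry generator is $S_A=q_A+s_A+c_A$, where

$$q_A=\chi_A^{\bar I}(\nabla_{\bar I}+\partial_{\bar I}\mathcal N)+\epsilon_{AB}\bar\chi^{BI}\partial_I\mathcal W, \tag{2.4a}$$

$$s_A=\tfrac1{\sqrt2}(\tau^i\lambda^a)_A\,(iE^a_i+B^a_i), \tag{2.4b}$$

$$c_A=\hat gA_i^a(\tau^i\chi^{\bar I})_A\,\partial_{\bar I}\mathcal D^a+\tfrac1{\sqrt2}\hat g\,\lambda^a_A\mathcal D^a . \tag{2.4c}$$

Here $\tau^i$ are the Pauli matrices, $\epsilon_{12}=1$, and $\nabla$ is the Levi-Civita connection of $G_{I\bar J}$. Also $\mathcal D^a=\frac13zD^a$, with $D^a$ the Killing potentials. The conjugate $\bar S^A$ is the formal adjoint; its superscript is always a spinor index.

Eq. (2.4) is the flat-space Noether charge with the two additions required on $S^3$ [11,12]: the improvement term $\partial_{\bar I}\mathcal N$, and the term $-2A$ in $B$.

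The rotation (Lorentz) generators $\mathcal J_A{}^B$ and the chiral generator $R$ satisfy

$$[\mathcal J_A{}^B,S_C]=\delta^B_CS_A-\tfrac12\delta_A^BS_C,\qquad [R,S_A]=\tfrac32S_A . \tag{2.5}$$

Up to an ordering constant, $R=\mathcal L_{\xi-\bar\xi}+\frac32\mathcal F$, where $\mathcal L$ is the Lie derivative and $\xi=\partial/\partial X^0$. The constraint on $R$ eliminates the phase of $y$.

The Hamiltonian is $H=\mathcal H+R$, with $\mathcal H=\frac12\{S_A,\bar S^A\}$. For neutral scalars, its bosonic part at $R=0$ is the expected

$$-\frac{\pi_a^2}{12\sigma^2}-3\sigma^2a^2+\frac{g^{\alpha\bar\beta}\pi_\alpha\pi_{\bar\beta}}{\sigma^2a^2}+\sigma^2a^4e^K\left(|DP|^2-3|P|^2\right)+\tfrac12(E^2+B^2).$$

The time components of the currents give the classical constraints $H=\mathcal J=R=S=\bar S=0$. The trace of $T_{ij}$ and the $\gamma$-trace of $\mathcal S_i$ then vanish by superconformal invariance. The remaining field equations are

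$$T_{ij}\big|_{\text{spin }2}=0,\qquad \mathcal S_i\big|_{\text{spin }3/2}=0,\qquad j_i=0. \tag{2.6}$$

## III. The Isotropic Ansatz and Dimensional Reduction

Until section VII the gauge group is $SU(2)$ and the scalars are neutral, so that $c_A=0$. In this section the variables are classical.

Near an isotropic field $A^a_i=x\,\delta^a_i/\sqrt3$ [14] with $x\neq0$, we choose the gauge in which $A^a_i$ is symmetric. The Gauss law

$$\epsilon^{abc}A^b_iE^c_i+\mathcal T^a=0,\qquad \mathcal T^a=-i\epsilon^{abc}\bar\lambda^b\lambda^c, \tag{3.1}$$

determines the antisymmetric part of $E$ and leaves the other variables canonical. Decompose the gauginos under simultaneous space and gauge rotations:

$$\lambda^a=\tfrac1{\sqrt3}\tau^a\lambda+\eta^a,\qquad \tau^a\eta^a=0. \tag{3.2}$$

Our Ansatz sets to zero the spin-3/2 part $\eta^a$, its conjugate, and the spin-2 parts of $A$ and $E$. It retains $x$, its momentum $p$, and one doublet $\lambda_A$. Supersymmetry preserves the Ansatz precisely if $s_A$ has no term linear in the discarded variables.

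Polynomials in $\lambda_A,\bar\lambda^A$ contain only spins $0,\frac12,1$. Hence no term of $s_A$ is linear in a spin-2 variable alone, and only $\eta$ needs checking. With the spin-2 variables zero, Eq. (3.1) gives

$$E^a_i=\frac{p}{\sqrt3}\delta^a_i-\frac{\sqrt3}{2x}\epsilon_{dia}\mathcal T^d .$$

The Pauli algebra gives

$$\epsilon_{dia}\tau^i\lambda^a=\tfrac{2i}{\sqrt3}\tau^d\lambda-i\eta^d,\qquad \mathcal T^d=\tfrac23\bar\lambda\tau^d\lambda-\tfrac1{\sqrt3}(\bar\lambda\eta^d+\bar\eta^d\lambda)+O(\eta^2).$$

Using also $(\bar\lambda\tau^d\lambda)\tau^d\lambda=-3(\bar\lambda\lambda)\lambda$, we find

$$\sqrt2\,s=\lambda\Big(ip+w-\frac{2\bar\lambda\lambda}{x}\Big)-\frac{(\bar\lambda\tau^d\lambda)\eta^d+(\bar\lambda\eta^d)\tau^d\lambda+(\bar\eta^d\lambda)\tau^d\lambda}{\sqrt3\,x}+O(\eta^2), \tag{3.3}$$

where

$$w=\gamma x^2-2x=\frac{dY}{dx},\qquad \gamma=\frac{g}{\sqrt3\,\sigma}. \tag{3.4}$$

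The amplitude $f$ of ref. [5] corresponds to $\gamma x$.

The numerator in Eq. (3.3) vanishes. Indeed, $\tau^d\eta^d=0$ says that $\eta_A{}^C{}_B=(\tau^d)_A{}^C\eta^d_B$ is symmetric in $A,B$. The first two terms are therefore

$$\bar\lambda^B\lambda_C\,(\eta_B{}^C{}_A-\eta_A{}^C{}_B)=0.$$

In the third term $\lambda_B\lambda_C\propto\epsilon_{BC}$, which leaves $\bar\eta^d\tau^d=0$. Thus $S_A$ and $\bar S^A$ preserve the Ansatz. So do their brackets and $R$, and hence so does the time evolution.

It remains to verify Eqs. (2.6). The gauge multiplet contributes nothing of spin 2 or 3/2, by the same counting of spins. Apart from pure trace terms, the chiral contributions to $T_{ij}$ and $\mathcal S_i$ are at most bilinear and linear in $\chi$ respectively, with scalar coefficients. They too contain no such spins.

The spatial current of a Weyl field is proportional to its spin density. The left-handed chiral fermions and gauginos have chiral weights $-\frac12$ and $\frac32$. On the Ansatz the gaugino spin is $\frac12\bar\lambda^a\tau^i\lambda^a=-\frac16\bar\lambda\tau^i\lambda$, and the orbital angular momentum equals $\mathcal T^i$. Their sum is $\mathcal J^i_\lambda=\frac12\bar\lambda\tau^i\lambda$. Consequently

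$$j_i\propto-\tfrac12\mathcal J^i_\chi+\tfrac32\left(-\tfrac13\mathcal J^i_\lambda\right)=-\tfrac12\mathcal J^i, \tag{3.5}$$

which vanishes by the Lorentz constraint.

*The Ansatz is therefore invariant under all four supersymmetries. For $x\ne0$, every solution of the reduced equations and constraints solves the four-dimensional field equations, to all orders in the fermions.*

The antisymmetric part of $E$ corresponds to $A_0^a\propto\bar\lambda\tau^a\lambda/x^2$. In refs. [5,8,9], $A_0$ was set to zero and $\eta^a$ was retained.

## IV. Quantum Constraints of the One-Dimensional Theory

Let $N=\lambda_A\bar\lambda^A$. Weyl ordering of Eq. (3.3) gives

$$s_A=\tfrac1{\sqrt2}\lambda_AL_N,\qquad L_0=\partial_x+w-\frac1x,\qquad L_1=\partial_x+w+\frac1x . \tag{4.1}$$

The generators $S_A=q_A+s_A$ then obey, exactly,

$$\{S_A,S_B\}=0,\qquad \{S_A,\bar S^B\}=\delta_A^B\mathcal H+2\mathcal J_A{}^B,\qquad [\mathcal H,S_A]=-S_A, \tag{4.2}$$

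together with the adjoint relations.

To prove this, note that the $q$'s anticommute with the $s$'s, so the two sectors can be treated separately. By rotation covariance it suffices to compute $S_1S_1$ and $\{S_1,\bar S^2\}$. The last relation then follows from $[\{S_1,\bar S^1\},S_1]=0$.

In the chiral sector,

$$q_1=\bar\partial+(\bar\partial\mathcal N+\partial\mathcal W)\wedge,\qquad \bar q^2=-\partial+(\partial\mathcal N-\bar\partial\bar{\mathcal W})\wedge .$$

Hence $q_1q_1=0$, and $\{q_1,\bar q^2\}=2\bar\partial\partial\mathcal N\wedge=2G_{J\bar I}\chi_1^{\bar I}\bar\chi^{2J}$. This is the chiral part of $2\mathcal J_1{}^2$.

In the gauge sector $s_1s_1=0$, and

$$\{s_1,\bar s^2\}=\tfrac12(L_0L_0^\dagger-L_1^\dagger L_1)\lambda_1\bar\lambda^2=\Big(w'-\frac{2w}{x}\Big)\lambda_1\bar\lambda^2=2\lambda_1\bar\lambda^2 . \tag{4.3}$$

This proves Eq. (4.2). The $1/x$ term supplied by the Gauss law is just what cancels the $x$-dependence in Eq. (4.3).

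We have $\mathcal H=h+h_N$, where $h=\frac12\{q_A,\bar q^A\}$. On states with no gaugino and with two gauginos,

$$h_0=\tfrac12L_0^\dagger L_0=\tfrac12(-\partial_x^2+w^2)-2\gamma x+3,$$

$$h_2=\tfrac12L_1L_1^\dagger=\tfrac12(-\partial_x^2+w^2)+2\gamma x-3. \tag{4.4}$$

Both are regular at $x=0$. As a check, the energy per gaugino in $H$ is $2f-\frac32$. At the vacua $f=0,2$ this gives $-\frac32$ and $\frac52$, which are Dirac eigenvalues on $S^3$.

The product of the two operators in Eq. (4.1) is also regular:

$$T\equiv\tfrac12L_1L_0=\tfrac12(\partial_x+w)^2,\qquad T^\dagger T=h_0(h_0-2). \tag{4.5}$$

The second equality uses $L_1^\dagger L_1=L_0L_0^\dagger-4$. The gauge sector thus belongs to Smilga's family of weakly supersymmetric systems [12], and Eq. (4.5) is the two-fold supersymmetry of the tilted double well [15].

The quantum constraints are

$$S_A\Psi=\bar S^A\Psi=\mathcal J_A{}^B\Psi=0,\qquad R\Psi=\nu\Psi, \tag{4.6}$$

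with $R=\mathcal L_{\xi-\bar\xi}+\frac32(\mathcal F-n-2)$. They imply $\mathcal H\Psi=0$. The real number $\nu$ is an ordering constant, zero for symmetric ordering, and we leave it arbitrary. The states are twisted by the power $\ell/3$ of the Kähler line bundle, where

$$\ell=\tfrac32n+\nu .$$

We assume that this power exists, as it does whenever $M$ is contractible.

## V. General Solution of the Constraints

Call a wave function *decaying* if it is smooth for all real $x$ and all its derivatives fall faster than any power of $|x|$, locally uniformly in the other variables. Write

$$\Psi=\Psi_0+\lambda_A\Psi^A+\lambda_1\lambda_2\Psi_2 .$$

A *physical state* is a solution of Eqs. (4.6) on $x\ne0$ for which $\Psi_0$, $x\Psi^A$ and $\Psi_2$ are decaying. Decay is the natural condition in the confining potential $\frac12w^2$. A simple pole is allowed in $\Psi^A$ because $L_0$ produces one at $x=0$, where the gauge condition degenerates.

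**Inversion of $T$.** For decaying $v$, the equation $(\partial_x+w)u=v$ has the solution

$$u(x)=\int_0^\infty e^{Y(x-r)-Y(x)}\,v(x-r)\,dr . \tag{5.1}$$

Since $Y=\frac13\gamma x^3-x^2$,

$$Y(x)-Y(x-r)=\gamma r\Big(x-\frac r2-\frac1\gamma\Big)^2+\frac{\gamma r^3}{12}-\frac r\gamma .$$

The kernel is thus bounded by $\exp(r/\gamma-\gamma r^3/12)$, and $u$ falls faster than any power. So do its derivatives, because $u'=v-wu$. The solution is unique, since $e^{-Y}$ diverges as $x\to-\infty$.

Hence $T$ is a bijection on decaying functions. So is $T^\dagger$, by the reflection $x\to2/\gamma-x$.

**The constraints $S_A\Psi=0$.** Put $\Sigma=S_1S_2$ and $\bar\Sigma=\bar S^2\bar S^1$. For a decaying, gaugino-free $F$,

$$\Sigma F=q_1q_2F+\tfrac1{\sqrt2}(\lambda_1q_2-\lambda_2q_1)L_0F+\lambda_1\lambda_2\,TF . \tag{5.2}$$

This has the required decay and is annihilated by $S_A$. Its last term shows that $\Sigma$ is injective on such $F$.

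Conversely, let $S_A\Psi=0$. Set $F=T^{-1}\Psi_2$ and $\Psi'=\Psi-\Sigma F$, so that $\Psi_2'=0$. The two-gaugino part of $S_A\Psi'=0$ gives

$$L_1\Psi'^B=x^{-1}(\partial_x+w)(x\Psi'^B)=0,$$

so $\Psi'^B=0$. The one-gaugino part then gives $L_0\Psi_0'=0$, whence $T\Psi'_0=0$ and $\Psi'_0=0$. Thus $\Psi=\Sigma F$ for a unique $F$.

**The remaining constraints.** The operator $\Sigma$ commutes with $\mathcal J$, raises $R$ by 3 and lowers $\mathcal H$ by 2. On a Lorentz scalar $F$, Eq. (4.2) gives

$$\bar S^1\Sigma F=S_2(\mathcal H-2)F+\Sigma\bar S^1F,\qquad \bar S^2\Sigma F=-S_1(\mathcal H-2)F+\Sigma\bar S^2F. \tag{5.3}$$

For gaugino-free $F$ we have $\bar S^AF=\bar q^AF$, which is again gaugino-free. By injectivity, $\Sigma F$ is physical if and only if

$$\mathcal J_A{}^BF=0,\qquad RF=(\nu-3)F,\qquad (h+h_0-2)F=0,\qquad \bar q^AF=0. \tag{5.4}$$

The last condition can also be solved. Eq. (5.3) holds equally for $q_A$ and $h$ alone. With Eqs. (5.4) and (4.5) it gives

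$$\bar q^2\bar q^1q_1q_2F=h(h-2)F=h_0(h_0-2)F=T^\dagger TF .$$

Therefore $F=\bar\Sigma\Theta$ with $\Theta=(T^\dagger T)^{-1}\Psi_0$. Like $\Psi_0$, this $\Theta$ is a decaying, gaugino-free solution of

$$(h+h_0)\Theta=0,\qquad \mathcal J_A{}^B\Theta=0,\qquad R\Theta=\nu\Theta . \tag{5.5}$$

Conversely, Eqs. (2.5) and (4.2) show that $\bar\Sigma\Theta$ satisfies Eq. (5.4) for any such $\Theta$. This proves our main result.

*For every $n$, $K$, $P$ and $\nu$, the physical states are exactly the wave functions*

$$\boxed{\ \Psi=S_1S_2\bar S^2\bar S^1\,\Theta\ } \tag{5.6}$$

*where $\Theta$ is a decaying, gaugino-free solution of Eqs. (5.5).*

The redundancy in $\Theta$ is explicit. The map $\Theta\mapsto\Psi\mapsto(T^\dagger T)^{-1}\Psi_0$ is

$$\Pi=(T^\dagger T)^{-1}q_1q_2\bar q^2\bar q^1 .$$

It leaves $\Psi$ unchanged, so it is a projector on the solutions of Eqs. (5.5). The physical states correspond one-to-one to its range.

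**Existence.** Suppose $M$ is complete. At fixed $R$, the operator $h+h_0$ has smooth coefficients and principal part

$$z\partial_z^2-\frac3z\,g^{\alpha\bar\beta}\partial_\alpha\partial_{\bar\beta}-\tfrac12\partial_x^2 .$$

It is a wave operator on the globally hyperbolic manifold $\{z>0\}\times M\times\mathbb R$. Smooth, compactly supported Cauchy data at $z=z_0$ therefore determine a unique global solution, compactly supported on each slice ([16], Theorem 3.2.11). By uniqueness, the conditions on $\mathcal J$ and $R$ propagate. The Lorentz-invariant Cauchy data for $\Theta$ are thus free.

To see that Eq. (5.6) is not identically zero, put $\psi_A=\chi_A^{\bar I}\partial_{\bar I}z$. This is the spin-1/2 mode of the gravitino, and $\{\psi_A,\bar\psi^B\}=-z\delta_A^B$. Fix a point $(z_0,\Phi_0,x_0)$ with $x_0\neq0$. Let $F_0$ be fermion-free with $R=\nu-3$, non-zero at this point and supported near it. Define

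$$\zeta=x-x_0+c(z-z_0),\qquad c=(2z_0)^{-1/2},$$

and give $\Theta$ the Cauchy data of $\zeta^4\psi_1\psi_2F_0$.

Since $d\zeta$ is null at $z_0$, the Taylor series of $\mathcal H(\zeta^4\psi_1\psi_2F_0)$ at the point begins at third order. Hence $\Theta$ and $\zeta^4\psi_1\psi_2F_0$ agree there through fourth order. In Eq. (5.6) all four derivatives must then act on $\zeta^4$. With $\theta_A=c\psi_A+\lambda_A/\sqrt2$, the value at the point is

$$\Psi=24\,\theta_1\theta_2\bar\theta^2\bar\theta^1\psi_1\psi_2F_0=12z_0\,\theta_1\theta_2F_0\neq0 . \tag{5.7}$$

Data with disjoint supports give independent states. *The space of physical states is infinite-dimensional for every complete $M$ and every $P$.*

## VI. Zero Potential and Wormhole States

Let $P=0$, so that $S_A$ raises $\mathcal F$ by one and the sectors of different $\mathcal F$ decouple. The states with $\mathcal F=2$ arise from fermion-free amplitudes

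$$F=(y/|y|)^{\ell}\,u(z,\Phi,\bar\Phi,x)\,dX^0\wedge\dots\wedge dX^n,$$

for which $\bar q^AF=0$ holds automatically. On the coefficient of this form,

$$h=\bar q^1q_1=(-\partial_I+\partial_I\mathcal N)\,G^{I\bar J}\,(\partial_{\bar J}+\partial_{\bar J}\mathcal N).$$

The inverse metric is $\mathcal N^{-1}(\xi\otimes\bar\xi-3g^{\alpha\bar\beta}e_\alpha\otimes\bar e_\beta)$, with $e_\alpha=\partial_\alpha+\frac13K_\alpha\xi$. Acting on $u$, we have $\xi=z\partial_z+\frac\ell2$ and $\bar\xi=z\partial_z-\frac\ell2$. Hence

$$h=(\xi+z)z^{-1}(\bar\xi-z)+\frac3z\Box_\ell,\qquad \Box_\ell=-\Big(\partial_\alpha+\frac\ell6K_\alpha\Big)g^{\alpha\bar\beta}\Big(\partial_{\bar\beta}-\frac\ell6K_{\bar\beta}\Big),$$

where derivatives are now taken at fixed $z$. The operator $\Box_\ell$ is non-negative on $L^2(d^{2n}\Phi)$. Eqs. (5.4) reduce to

$$\Big[z^2\partial_z^2-z^2+z(h_0-2-\ell)-\tfrac14\ell(\ell-2)+3\Box_\ell\Big]u=0. \tag{6.1}$$

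Section V can be repeated with $S$ and $\bar S$ exchanged and $T^\dagger$ in place of $T$. Each physical state is then uniquely $\bar\Sigma\tilde F$, where $\tilde F$ contains both gauginos and obeys $(\mathcal H+2)\tilde F=0$. Put $\tilde\ell=\frac32n-\nu$. For the completely filled amplitude

$$\tilde F=\lambda_1\lambda_2\,(y/|y|)^{-\tilde\ell}\,\tilde u\,d\bar X^0\wedge\dots\wedge d\bar X^n,$$

the same calculation with $h=q_2\bar q^2$ gives

$$\Big[z^2\partial_z^2-z^2+z(h_2+2+\tilde\ell)-\tfrac14\tilde\ell(\tilde\ell-2)+3\overline{\Box}_{\tilde\ell}\Big]\tilde u=0. \tag{6.2}$$

For $n=1$, Lorentz scalars have $\mathcal F=0,2,4,6$. The representations $\Sigma F$ and $\bar\Sigma\tilde F$ exclude $0$ and $6$ respectively.

*For one chiral multiplet with any Kähler metric and $P=0$, the general physical state is*

$$\Psi=\Sigma F+\bar\Sigma\tilde F, \tag{6.3}$$

*where $u$ and $\tilde u$ are arbitrary decaying solutions of Eqs. (6.1) and (6.2). They are uniquely determined by $\Psi$.*

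Since $\nabla_{\bar e}\bar\xi=\bar e$, the mixed gravitino–matter coefficient in $\Sigma F$ is proportional to

$$\left(z\partial_z-z-1-\tfrac\ell2\right)\left(\partial_{\bar\phi}-\tfrac\ell6K_{\bar\phi}\right)u .$$

It is generally non-zero, whereas its counterpart $C$ in ref. [5] had to vanish.

Eq. (6.1) separates for every $n$. The operator $h_0$ has discrete eigenvalues $\varepsilon$ with decaying eigenfunctions. For an eigenvalue $\Lambda$ of $\Box_\ell$, the radial equation is Whittaker's equation in $2z$, with

$$\kappa=\tfrac12(\varepsilon-2-\ell),\qquad \mu^2=\tfrac14(\ell-1)^2-3\Lambda . \tag{6.4}$$

The solution $W_{\kappa,\mu}(6\sigma^2a^2)$ is damped like $e^{-3\sigma^2a^2}$. The other solution has the growth $e^{3\sigma^2a^2}$ associated with the Hartle–Hawking state [17]. Eq. (6.2) separates in the same way.

For the sphere $K=m\ln(1+\phi\bar\phi)$ with $\ell\ge0$, the modes are monopole harmonics [18], with

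$$\Lambda_j=(j+1)\Big(\frac{j+2}{m}+\frac\ell3\Big),\qquad j=0,1,2,\dots \tag{6.5}$$

For the plane $K=\phi\bar\phi$ with $\ell>0$, they are Landau levels, with $\Lambda_j=(j+1)\ell/3$.

We now construct states with the $\cosh\rho$ fall-off characteristic of the wormhole ground state [4,19], on any complete $M$. We combine the variables of Hawking and Page [19] with the finite propagation method of ref. [20]. Let

$$r_1=2\sqrt z\cosh\tfrac t2,\qquad r_2=2\sqrt z\sinh\tfrac t2,\qquad \mathcal K(z,t)=\sqrt z\,D_{2\kappa}(r_1)\,e^{-r_2^2/4},$$

where $D_{2\kappa}$ is the parabolic cylinder function. Weber's equation and the identity $\partial_{r_1}^2-\partial_{r_2}^2=z^{-1}[(z\partial_z)^2-\partial_t^2]$ give

$$\left(z^2\partial_z^2-z^2+2\kappa z+\tfrac14-\partial_t^2\right)\mathcal K=0. \tag{6.6}$$

For large $r_1$, $\mathcal K\sim\sqrt z\,r_1^{2\kappa}e^{-z\cosh t}$.

Choose a smooth $U_0\neq0$ with compact support in $M$, and solve

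$$\partial_t^2U=\left[\tfrac14(\ell-1)^2-3\Box_\ell\right]U,\qquad U|_{t=0}=U_0,\qquad \partial_tU|_{t=0}=0 .$$

Let $\rho(\Phi)$ be the distance from the support of $U_0$ in the metric $\frac43g_{\alpha\bar\beta}\,d\Phi^\alpha d\bar\Phi^\beta$. Finite propagation speed gives $U=0$ for $|t|<\rho$. Energy estimates for $\Box_\ell^jU$, with elliptic regularity, show that all derivatives of $U$ grow at most exponentially in $t$, locally on $M$.

Let $u_\varepsilon(x)$ be an eigenfunction of $h_0$, and put

$$u=u_\varepsilon(x)\int_{-\infty}^\infty\mathcal K(z,t)\,U(t,\Phi)\,dt . \tag{6.7}$$

Two integrations by parts, with Eq. (6.6), show that $u$ solves Eq. (6.1). It is non-zero, because Laplace's method gives $u\sim\text{const}\cdot z^\kappa e^{-z}u_\varepsilon U_0$ wherever $U_0\ne0$.

For $z\ge1$ and $|t|\geq\rho$ we have $e^{-z\cosh t}\le e^{-(z-1)\cosh\rho}e^{-\cosh t}$. This bounds $u$ and its derivatives. *The non-zero physical state $\Psi=\Sigma F$ therefore satisfies*

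$$\Psi=O\!\left(a^{b}\exp\left[-3\sigma^2a^2\cosh\rho(\Phi)\right]\right)\qquad(a\to\infty) \tag{6.8}$$

*for some constant $b$, locally uniformly in $\Phi$ and $x\neq0$.* The support of $U_0$ can be an arbitrarily small neighbourhood of any chosen asymptotic value of the scalars. Unlike the wormhole candidate of ref. [9], these states decay in both directions of the gauge field.

Hawking and Page also ask that the wave function not oscillate infinitely often as $a\to0$. A separated solution behaves as $z^{1/2\pm\mu}$, so it meets this further condition exactly when $\Lambda\le(\ell-1)^2/12$. For the sphere and the plane with $\nu=0$, all square-integrable modes oscillate, as flux-carrying wormhole wave functions do in the bosonic theory.

## VII. Charged Scalars

If the scalars are charged, $\delta\lambda^a$ contains $\mathcal D^a\epsilon$, which has a spin-3/2 part. The Ansatz of section III is then not preserved. We keep the Friedmann geometry and the general $\lambda^a_A(t)$, as in refs. [5,8], but retain also their partners, the general $A^a_i(t)$. The gauge group may be any compact group. Eqs. (2.6) are not imposed, so this minisuperspace model is not a consistent truncation.

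The holomorphic vectors $v_a^I=G^{I\bar J}\partial_{\bar J}\mathcal D^a$ obey

$$v_a\mathcal W=0,\qquad v_a\mathcal N=\mathcal D^a,\qquad (v_a-\bar v_a)\mathcal D^b=if^{abc}\mathcal D^c,$$

where the last relation fixes the sign of $\mathcal D^a$. The gauge generator is

$$Q^a=Q^a_{\rm YM}+\mathcal L_{v_a-\bar v_a},\qquad Q^a_{\rm YM}=f^{abc}(A^b_iE^c_i-i\bar\lambda^b\lambda^c).$$

Write $\partial^a_i=\partial/\partial A^a_i$, and $V_-=V_1-iV_2$ for any vector. With $\Omega=\mathcal N+\hat gA^a_3\mathcal D^a+Y$, Eq. (2.4) gives

$$S_1=e^{-\Omega}\Big[\bar\partial+\partial\mathcal W\wedge+\hat gA_-^a\iota_{v_a}+\tfrac1{\sqrt2}(\lambda_1^a\partial_3^a+\lambda^a_2\partial^a_-)\Big]e^{\Omega},$$

$$\begin{aligned}\bar S^2={}&-\partial+\big[\partial(\mathcal N-\hat gA_3^a\mathcal D^a)-\bar\partial\bar{\mathcal W}\big]\wedge+\hat gA_-^a\iota_{\bar v_a}\\&+\tfrac1{\sqrt2}\big[\bar\lambda^{2a}(\partial_3^a-B_3^a+\hat g\mathcal D^a)+\bar\lambda^{1a}(B^a_--\partial^a_-)\big].\end{aligned}$$

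We have $S_1S_1=0$, because $\partial_-A_-=0$, $v_a$ is holomorphic and $v_a\mathcal W=0$.

In $\{S_1,\bar S^2\}$ the terms mixing $\lambda$ with $\chi$ cancel in pairs. Using $B_-^a=-2A_-^a+i\hat gf^{abc}A_-^bA_3^c$, the chiral terms give

$$2\bar\partial\partial\mathcal N\wedge-\,\hat gA_-^a\mathcal L_{v_a-\bar v_a}-\hat g\mathcal D^aB_-^a ,$$

and the gaugino terms give

$$2(\lambda_1^a\bar\lambda^{2a}+A_3^a\partial_-^a-A_-^a\partial_3^a)-\hat gA_-^aQ^a_{\rm YM}+\hat g\mathcal D^aB_-^a .$$

Their sum is $2\mathcal J_1{}^2-\hat gA^a_-Q^a$. Hence Eq. (4.2) holds on gauge-invariant wave functions. It follows that $\Sigma\bar\Sigma\Theta$ solves all the constraints whenever $\mathcal H\Theta=\mathcal J\Theta=Q^a\Theta=0$ and $R\Theta=\nu\Theta$.

Let $M$ be complete. Suppose that $\nu$ admits a non-zero fermion-free $F_0$ with $R=\nu-3$, invariant under rotations and gauge transformations. The argument leading to Eq. (5.7) then applies with $x$ replaced by $|A|$ and with invariant cut-off functions. *The constraints then have infinitely many independent smooth solutions.*

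For $SU(2)$ acting on the sphere, the case of ref. [8], one may take

$$F_0=dX^0\wedge\partial\,(A_i^aA_i^bD^aD^b),$$

with the corresponding value of $\nu$. The null result of ref. [8] therefore does not persist in the supersymmetric completion of that model.

## VIII. Discussion and Conclusion

An isotropic Yang–Mills multiplet can be included in the Friedmann model without losing supersymmetry or consistency with the four-dimensional equations. The resulting quantum constraints have the general solution (5.6), for any number of neutral chiral multiplets, any Kähler metric and any analytic potential. In the one-multiplet setting of ref. [5], now with the vector multiplet present, this becomes Eq. (6.3). The states lie in the intermediate fermionic sectors, and they include states with the wormhole fall-off (6.8).

The vector multiplet is what makes the classification complete. The Chern–Simons exponentials $e^{\pm Y}$, which appear in the solutions of ref. [9], each diverge in one direction. Excluding them makes $T$ invertible, and this leaves no exceptional states.

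Several questions remain. We have not constructed a positive inner product, which would have to accommodate the pole of $\Psi^A$ at $x=0$. For charged scalars we have proved closure and existence, but have not classified the states. A consistent truncation in that case will in general require a Bianchi IX geometry. Field-dependent gauge couplings also remain to be treated.
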